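\documentclass[11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\renewcommand{\k}{\kappa}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\sd}{\,\triangle\,}

\swapnumbers
\newtheorem{Thm}{Theorem}
\newtheorem{claim}{Claim}[Thm]
\theoremstyle{definition}
\newtheorem{Question}[Thm]{Question}

\title{A Direct Reduction to $E_0$ in Generalised Baire Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $\k$ be uncountable with $\k^{<\k}=\k$. Friedman, Hyttinen and Kulikov
  proved that the orbit relation of a Borel action of a discrete group of size
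  at most $\k$ is Borel reducible to $E_0$. We give a short proof in which the
  reduction is a single explicit formula. Two further theorems of theirs also
  receive short proofs, and one of them is freed from the assumption $V=L$.
\end{abstract}

Throughout, $\k$ is an uncountable cardinal such that $\k^{<\k}=\k$. In
particular $\k$ is regular and $|2^{<\k}|=\k$. The spaces $2^\k$ and $\k^\k$
have as a basis the sets $[p]$ of all extensions of a sequence $p$ of
length~$<\k$. There are $\k$ of these sets and they are clopen. Closing them
under unions and intersections of $\k$ many sets gives the \emph{Borel} sets,
which are therefore also closed under complements. A function is \emph{Borel}
if open sets have Borel preimages. For equivalence relations $E$ and $E'$, we
write $E\le_B E'$ if some Borel function $F$ satisfies
$x\,E\,y\iff F(x)\,E'\,F(y)$.

Any set $I$ of size $\k$ may serve as the index set in place of $\k$: a
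bijection between $I$ and $\k$ identifies $\Po(I)$ with $2^\k$, and the
resulting topology does not depend on the bijection. A function $F$ into
$\Po(I)$ is Borel if and only if $\{x\mid i\in F(x)\}$ is Borel for every
$i\in I$.

The purpose of this paper is to simplify the proof of
\cite[Theorem~1]{FHK15}, which is Theorem~\ref{thm:main} below. The new proof
uses nothing beyond the definitions. Theorems~\ref{thm:pairs}
and~\ref{thm:jump}, which are independent of it, replace the other two long
arguments of~\cite{FHK15}.

\section{Orbits of Groups of Size at Most $\k$}

If a group $G$ acts on a Borel set $X\subseteq 2^\k$, then $E^X_G$ denotes the
relation of lying in the same orbit. The action is called Borel if the map
$(g,x)\mapsto gx$ is Borel. We only use the consequence that $x\mapsto gx$ is
Borel for each fixed~$g$.

Two elements of $2^\k$ are $E_0$-equivalent if they agree from some point on.
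Since $\k$ is regular, this says that they differ in fewer than $\k$ places.
So for any $I$ of size $\k$ we may regard $E_0$ as the relation on $\Po(I)$
given by
$$A\,E_0\,B\iff |A\sd B|<\k .$$
We take $I=2^{<\k}$.

\begin{Thm}[Friedman, Hyttinen and Kulikov]\label{thm:main}
  For every Borel action of a discrete group $G$ with $|G|\le\k$ on a Borel set
  $X\subseteq 2^\k$, we have $E^X_G\le_B E_0$.
\end{Thm}

\begin{proof}
  List $G$ as $\{g_i\mid i<\k\}$, allowing repetitions, and let $G_\a$ be the
  subgroup generated by $\{g_i\mid i<\a\}$. Then $|G_\a|<\k$ for $\a<\k$, and
  $G_\a=\bigcup_{\b<\a}G_\b$ for limit $\a$. Define $F\colon X\to\Po(2^{<\k})$ by
  $$F(x)=\{(gx)\rest\a\mid \a<\k,\ g\in G_\a\}.$$
  For $p\in 2^\a$ we have $p\in F(x)$ if and only if $gx\in[p]$ for some
  $g\in G_\a$. Hence $F$ is Borel.

  Suppose that $x\in Gy$, say $x\in G_\b y$. Then $G_\a x=G_\a y$ for all
  $\a\ge\b$, so $F(x)$ and $F(y)$ contain the same sequences of length $\ge\b$.
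  Each contains at most $|\b|\cdot|G_\b|<\k$ shorter sequences. Thus
  $|F(x)\sd F(y)|<\k$.

  Suppose that $x\notin Gy$. For each $\b<\k$, since $|G_\b|<\k$, there is
  $d(\b)<\k$ such that $x$ differs from every point of $G_\b y$ somewhere
  below $d(\b)$. As $\k$ is regular and uncountable, there are $\k$ many limit
  ordinals $\a<\k$ closed under~$d$. For such an $\a$, every $g\in G_\a$ lies in
  some $G_\b$ with $\b<\a$, so $(gy)\rest\a\ne x\rest\a$. Therefore
  $x\rest\a\in F(x)\setminus F(y)$, and $|F(x)\sd F(y)|=\k$.
\end{proof}

If the action is continuous, then so is $F$, because a union of fewer than $\k$
clopen sets is clopen. For $X\subseteq\k^\k$ the same proof works with
$I=\k^{<\k}$.

The proof in \cite{FHK15} first reduces $E^X_G$ to the shift action on
$\Po(G)^\k$, and then to the shift action of the free group on $\k$ generators.
In that space small subgroups act on the restrictions of points. The orbit of
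each restriction is represented by its least element in a well-ordering, the
representatives are coded by ordinals, and Fodor's lemma recovers a group element
from them. Above, we act first and restrict afterwards. No action on
restrictions is then needed, so both intermediate spaces disappear. Moreover
each level of $F(x)$ has size $<\k$, so it can be kept whole, without choosing
or coding a representative.

The chain of small subgroups is taken from that proof, and closure points are
used as in the proof of $E_1\le_B E_0$ in \cite[Theorem~4]{FHK15}. For
$\k=\omega$, the idea of recording initial segments of all points in a small
class occurs in Hjorth's proof \cite{Tse} of the theorem of Dougherty, Jackson
and Kechris \cite{DJK} that hyperfinite relations embed into~$E_0$.

Not every Borel equivalence relation with small classes is an orbit relation
of the above kind. This is shown in \cite[Theorem~2]{FHK15} under $V=L$, using
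theories of levels of $L$ and Cohen generics. A diagonal argument gives it in
ZFC. The main ingredient, that a Borel code has a unique evaluation whose
correctness is easy to check, was used by L\"ucke and Schlicht \cite{LS} to
represent Borel sets as injective continuous images of closed sets. They also
showed that such images need not be Borel. Diagonalising over codes is the
standard way to separate Borel from $\Delta^1_1$, see~\cite{FHK14}.

\begin{Thm}\label{thm:pairs}
  Some Borel equivalence relation on $2^\k$ has all its classes of size~$2$,
  is Borel reducible to equality, and is not the orbit relation of any Borel
  action of a group of size~$\le\k$.
\end{Thm}

\begin{proof}
  By re-indexing, view each $z\in2^\k$ as a pair $(R_z,Q_z)$ of binary
  relations on $\k$. The set $W=\{z\mid R_z\text{ is well-founded}\}$ is
  closed, since an infinite descending sequence is witnessed by countably many
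  coordinates of $z$. For $z\in W$ and $x\in2^\k$, recursion on $R_z$ gives a
  unique $v=v(z,x)\in 2^\k$ such that for all $\a<\k$
  \begin{equation}\label{eq:eval}
    v(\a)=1\iff \forall\b\,\big[(\b\,R_z\,\a\to v(\b)=0)\wedge
    (\b\,Q_z\,\a\to x(\b)=0)\big].
  \end{equation}
  Put $B_z=\{x\mid v(z,x)(0)=1\}$.

  \begin{claim}
    Every Borel subset of $2^\k$ equals $B_z$ for some $z\in W$.
  \end{claim}
  \begin{proof}
    Taking $R_z=\varnothing$ and $Q_z=\{(\b,0)\}$ gives $\{x\mid x(\b)=0\}$.
    Given $z_i\in W$ for $i<\k$, choose injections
    $e_i\colon\k\to\k\setminus\{0\}$ with disjoint ranges and let
    \begin{align*}
      R_z&=\{(e_i(\b),e_i(\a))\mid i<\k,\ \b\,R_{z_i}\,\a\}
           \cup\{(e_i(0),0)\mid i<\k\},\\
      Q_z&=\{(\b,e_i(\a))\mid i<\k,\ \b\,Q_{z_i}\,\a\}.
    \end{align*}
    Then $z\in W$ and $v(z,x)\circ e_i=v(z_i,x)$, so
    $B_z=2^\k\setminus\bigcup_{i<\k}B_{z_i}$. Hence the family of sets $B_z$ is
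    closed under complements and under unions of $\k$ many sets.
  \end{proof}

  The set $C=\{(z,v(z,z))\mid z\in W\}$ is Borel, as it is defined by $z\in W$
  and the $\k$ many Borel conditions \eqref{eq:eval} with $x=z$. Let $X$ be the
  disjoint union of $W$ and $C$, regarded as a Borel subset of $2^\k$. Let $E$
  be the Borel equivalence relation on $X$ with classes $\{z,(z,v(z,z))\}$ for
  $z\in W$. Sending both points of this class to $z$ is a continuous reduction
  of $E$ to equality.

  If $E=E^X_G$ for a Borel action with $|G|\le\k$, then the set
  $$\{z\in W\mid z\notin B_z\}
    =\bigcup_{g\in G}\big\{z\in W\mid gz\in\{(w,v)\in C\mid v(0)=0\}\big\}$$
  is Borel. By the claim it equals $B_z$ for some $z\in W$. Then
  $z\in B_z\iff z\notin B_z$, a contradiction.

  To obtain a relation on the whole space $2\times 2^\k\cong2^\k$, put a copy of
  $E$ on each of $\{0\}\times X$ and $\{1\}\times X$, and pair $(0,x)$ with
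  $(1,x)$ for $x\notin X$. This relation is still Borel and reducible to
  equality. An action inducing it would restrict to one inducing $E$.
\end{proof}

The following question, raised in \cite{FHK15}, is not settled by these
arguments.

\begin{Question}
  Does $E\le_B E_0$ hold for every Borel equivalence relation $E$ whose classes
  have size at most $\k$?
\end{Question}

\section{$E_0$ and $\id^+$}

Let $Y=(2^\k)^\k$, identified with $2^{\k\times\k}$. The relation $\id^+$ holds
between $x,y\in Y$ when $\{x_i\mid i<\k\}=\{y_i\mid i<\k\}$. Both $2^\k$ and $Y$
are topological groups under pointwise addition modulo~$2$.

A set is \emph{co-meager} if it contains an intersection of $\k$ many dense
open sets. We use two standard facts, see \cite{MV,HS,FHK14}. First, co-meager
subsets of $2^\k$ and of $2^\k\times\k^\k$ are dense. Second, every Borel
function $2^\k\to2^\k$ has a continuous restriction to some co-meager set.

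The next result is \cite[Theorem~6]{FHK15}, where it is proved by a nested
transfinite construction of two sequences and a permutation. We adapt instead
the classical category argument that separates $E_0$ from its countable power
$E_3$ (for these relations see \cite{Kan}).

\begin{Thm}[Friedman, Hyttinen and Kulikov]\label{thm:jump}
  $E_0\le_B\id^+$ and $\id^+\not\le_B E_0$.
\end{Thm}

\begin{proof}
  Let $N\subseteq2^\k$ be the subgroup of functions which are eventually zero,
  so $|N|=\k$. As in \cite{FHK15}, the map $\eta\mapsto(\eta+n)_{n\in N}$ reduces
  $E_0$ to $\id^+$.

  Let $H=N^\k\subseteq Y$. The continuous map
  $$x\mapsto\big(0^i{}^\frown 1^\frown(x_i+n)\big)_{(i,n)\in\k\times N}$$
  sends $x,y\in Y$ to $\id^+$-equivalent sequences exactly when $x+y\in H$. So
  if $\id^+\le_B E_0$, there is a Borel $f\colon Y\to2^\k$ with
  $$f(x)\,E_0\,f(y)\iff x+y\in H.$$
  Fix a co-meager $D\subseteq Y$ such that $f\rest D$ is continuous.

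  Give $H$ the topology of $\k^\k$ by identifying $N$ with $\k$. The maps
  $(x,h)\mapsto x$ and $(x,h)\mapsto x+h$ from $Y\times H$ to $Y$ are continuous
  and open, so $Z=\{(x,h)\mid x,\,x+h\in D\}$ is co-meager in $Y\times H$. It is
  the union over $\b<\k$ of the sets
  $$Z_\b=\{(x,h)\in Z\mid f(x)(\d)=f(x+h)(\d)\text{ for all }\d\ge\b\}.$$
  Hence some $Z_\b$ is dense in a non-empty open set $U\times V$, where
  $V=\{h\in H\mid h_i=a_i\text{ for all }i<\g\}$ for some $a\in H$ and $\g<\k$.

  Define $k\in Y$ by letting $k_i=a_i$ for $i<\g$ and letting $k_i$ be
  constantly $1$ for $i\ge\g$. Then $k\notin H$, but $k$ is in the closure of $V$
  in $Y$. Pick $x\in U$ with $x,\,x+k\in D$. Since $k\notin H$, there is
  $\d\ge\b$ with $f(x)(\d)\ne f(x+k)(\d)$. Choose open neighbourhoods
  $U_0\subseteq U$ of $x$ and $U_1$ of $x+k$ such that $y\mapsto f(y)(\d)$ is
  constant on $U_0\cap D$ and on $U_1\cap D$. The open set
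  $$\{(y,h)\in U_0\times V\mid y+h\in U_1\}$$
  is non-empty, as it contains $(x,h)$ for any $h\in V$ close enough to $k$
  in~$Y$. So it contains some $(y,h)\in Z_\b$. Now
  $$f(x)(\d)=f(y)(\d)=f(y+h)(\d)=f(x+k)(\d),$$
  contrary to the choice of $\d$.
\end{proof}

\end{document}
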